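# A short deterministic proof of the Kaiser–Kang bound on the distance-$t$ chromatic index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser and Kang proved that a graph of sufficiently large maximum degree $\Delta$ has distance-$t$ chromatic index at most $1.99992\,\Delta^t$. We give a short proof from first principles, using only recolouring and counting. It yields the bound $\frac{15}{8}\Delta^t+5\Delta^{t/2}$, and also the bound $1.98\,\Delta^t$ with no restriction on $\Delta$. The main step is an elementary proof that every graph of maximum degree $D\ge1$ satisfies $\chi\le\frac34D+\frac14\omega+3\sqrt D$.

## 1. Introduction

All graphs are finite and simple, and all colourings are proper. We write $\chi$ for the chromatic number and $\omega$ for the clique number.

The $t$-th power $L(G)^t$ of the line graph of $G$ has vertex set $E(G)$. Two distinct edges are adjacent in it if an end of one is at distance at most $t-1$ from an end of the other. The *distance-$t$ chromatic index* of $G$ is $\chi'_t(G)=\chi(L(G)^t)$.

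If $G$ has maximum degree $\Delta$, greedy colouring gives $\chi'_t(G)\le2\Delta^t$. The main theorem of Kaiser and Kang [4, Theorem 1] improves the factor 2 by an amount independent of $t$.

> **Theorem (Kaiser and Kang).** Let $t\ge2$. Every graph $G$ of sufficiently large maximum degree $\Delta$ satisfies $\chi'_t(G)\le(2-0.00008)\Delta^t$.

Their paper also has a separate result on graphs of large girth, which we do not treat.

### Previous results

I know of two proofs that work for all $t$.

* Kaiser and Kang [4] show by a delicate count of walks that neighbourhoods in $L(G)^t$ are sparse. They then apply the colouring theorem of Molloy and Reed [7], which rests on the Lovász Local Lemma and Talagrand's inequality.

* Cambie, Cames van Batenburg, de Joannis de Verclos and Kang [1] prove that $\omega(L(G)^t)\le\frac32\Delta^t$. They then apply the bound $\chi\le\lceil0.881(D+1)+0.119\,\omega\rceil$ for graphs of large maximum degree $D$. That bound is due to Hurley, de Joannis de Verclos and Kang [3] and rests on an iterated random colouring procedure. The result, $\chi'_t(G)<1.941\Delta^t$ for large $\Delta$, is the best previous bound I know for $t\ge3$.

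Bounds on $\chi$ by a convex combination of $D+1$ and $\omega$ go back to Reed [8]. The short proof of Reed's theorem by King and Reed [5] also uses the Molloy–Reed theorem.

For $t=2$, the Erdős–Nešetřil problem, probabilistic methods give better constants for large $\Delta$. These include $1.772$ in [3] and $1.3332$ in a recent preprint of Wang [9].

### What is new

**Theorem 1.** *Let $t\ge2$ and let $G$ be a graph of maximum degree $\Delta\ge1$. Then*
$$\chi'_t(G)\le\tfrac{15}{8}\Delta^t+5\Delta^{t/2}\qquad\text{and}\qquad\chi'_t(G)\le\left(2-\tfrac1{48}\right)\Delta^t .$$

The second inequality is the Kaiser–Kang theorem, with a better constant and for every $\Delta$. The first lowers the asymptotic constant for $t\ge3$ from $1.941$ to $1.875$.

As in [1], we combine a colouring bound with a clique bound. We prove both in full, without probability and without appeal to any outside result.

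**Theorem 2.** *Let $D\ge1$. Every graph $H$ of maximum degree at most $D$ satisfies*
$$\chi(H)\le\tfrac34D+\tfrac14\omega(H)+3\sqrt D .$$

**Lemma 3** (Cambie et al. [1]). *If $G$ has maximum degree $\Delta\ge1$, then $\omega(L(G)^t)\le\frac32\Delta^t$.*

To my knowledge Theorem 2 is new. Its one-page proof replaces all the probabilistic machinery above. At the cost of the term $3\sqrt D$, it also raises the coefficient $0.119$ of [3] to $\frac14$. The operations it uses, moving an uncoloured vertex and swapping two colours, are classical in work around Brooks' theorem (see [2]). Growing a tree only when this creates many leaves is familiar from the construction of leafy spanning trees [6].

Our proof of Lemma 3 takes from [1] the choice of the vertex $v$, the path counts and inequality (5). The marking argument is new, and replaces the graph modifications and case analysis of [1].

## 2. Proof of Theorem 2

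The idea is to colour all vertices but one, and then move the uncoloured vertex to many places while disturbing few colours. Among these places we find a large clique.

Let $k=\chi(H)-1$ and $s=\lceil\sqrt{3D}\,\rceil$. We prove that
$$\omega(H)\ \ge\ 1+4k-3D-2s-6D/s. \tag{1}$$
This suffices, since it gives
$$4\chi(H)\le3D+\omega(H)+4\sqrt{3D}+5\le3D+\omega(H)+12\sqrt D .$$
We may assume that $2k-D>s$, as otherwise (1) is trivial. By passing to a minimal induced subgraph that is not $k$-colourable, we may also assume that $H-r$ has a $k$-colouring $\varphi$ for some vertex $r$.

**Step 1: moving the uncoloured vertex.** We grow a tree in $H$ with root $r$. Each tree vertex $x$ comes with a $k$-colouring $\varphi_x$ of $H-x$. Initially the tree is just $r$, and $\varphi_r=\varphi$.

For a tree vertex $x$, let $U(x)$ be the set of neighbours of $x$ whose colour under $\varphi_x$ appears on no other neighbour of $x$. (Neighbours are always taken in $H$.) Since $H$ is not $k$-colourable, all $k$ colours appear on the neighbours of $x$. Hence $|U(x)|+2(k-|U(x)|)\le D$, that is,
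$$|U(x)|\ge2k-D. \tag{2}$$

A *leaf* is a tree vertex with no children. Repeat the following operation for as long as possible.

> Choose a leaf $x$ such that more than $s$ vertices of $U(x)$ lie outside the tree. Make each such vertex $y$ a child of $x$. Obtain $\varphi_y$ from $\varphi_x$ by giving $x$ the colour of $y$ and uncolouring $y$.

Each $\varphi_y$ is proper because $y\in U(x)$.

Let $X$ be the set of leaves of the final tree, and let $I$ be the set of its other vertices. We have $r\in I$, since $|U(r)|\ge 2k-D>s$. Each operation adds one vertex to $I$ and increases the number of leaves by at least $s$. Therefore $|I|\le|X|/s$.

Give every vertex $q$ of $H$ a *list* of colours. It consists of $\varphi(q)$, if $q\ne r$, together with $\varphi(z)$ for each child $z$ of $q$ that belongs to $I$. The lists of the vertices in $I$ have total size at most $2|I|$. Every other vertex $q$ has list $\{\varphi(q)\}$.

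By construction, $\varphi_x$ arises from $\varphi$ by shifting the colours on the tree path from $r$ to $x$ one step towards $r$. So for every leaf $x$ and every vertex $q\ne x$:
$$\varphi_x(q)\text{ is in the list of }q\text{ or equals }\varphi(x);\qquad\text{if }q\notin I,\text{ then }\varphi_x(q)=\varphi(q). \tag{3}$$

For leaves $x$ and $y$, write $x\to y$ if $y$ is a neighbour of $x$ and no other neighbour of $x$ has $\varphi(y)$ in its list. Call $x$ and $y$ *partners* if $x\to y$ and $y\to x$.

**Step 2: a leaf and its partners form a clique.** Suppose that a leaf $u$ has distinct non-adjacent partners $v$ and $w$. Put $\alpha=\varphi(u)$ and $\beta=\varphi(w)$. The colours $\alpha$, $\beta$ and $\varphi(v)$ are distinct, because $\varphi$ is proper and $u\to w$.

Consider the colouring $\varphi_v$. By (3), $u$ has colour $\alpha$, $w$ has colour $\beta$, and every vertex coloured $\alpha$ or $\beta$ has that colour in its list. Since $v\to u$ and $w\to u$, the only vertex coloured $\alpha$ that is adjacent to $v$ or $w$ is $u$. Since $u\to w$, the only neighbour of $u$ coloured $\beta$ is $w$.

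Now give $u$ the colour $\beta$, and give both $v$ and $w$ the colour $\alpha$. This is a $k$-colouring of $H$, a contradiction.

**Step 3: some leaf has many partners.** By (2), there are at least $(2k-D)|X|$ pairs $(x,y)$ with $x\in X$ and $y\in U(x)$. We bound the number of them for which $x\to y$ fails.

* At most $s|X|$ pairs have $y$ outside the tree, because the tree has stopped growing.
* At most $D|I|$ pairs have $y\in I$.
* In any other failing pair, $y$ is a leaf and $\varphi(y)$ is in the list of a neighbour $q\ne y$ of $x$. Then $q\in I$, since otherwise (3) gives $\varphi_x(q)=\varphi_x(y)$, contrary to $y\in U(x)$. There are at most $2|I|$ choices of $q\in I$ together with a colour in its list, and then at most $D$ choices of $x$. These determine $y$, because the vertices of $U(x)$ have distinct colours under $\varphi_x$. So there are at most $2D|I|$ such pairs.

As $|I|\le|X|/s$, the number of arrows $x\to y$ is at least $(2k-D-s-3D/s)|X|$.

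The graph $H[X]$ has at most $D|X|/2$ edges. An edge carries two arrows if its ends are partners, and at most one otherwise. So the number of edges joining partners is at least
$$\left(2k-\tfrac32D-s-3D/s\right)|X| .$$
Hence some leaf has at least $4k-3D-2s-6D/s$ partners. With Step 2, this proves (1). ∎

## 3. Proof of Lemma 3

Expanding $(1+(\Delta-1))^{t-1}$ shows that
$$\sum_{j=0}^{t-1}(\Delta-1)^j\le\Delta^{t-1}. \tag{4}$$

Let $F\subseteq E(G)$ be a clique of $L(G)^t$. Choose a vertex $v$ of $G$ incident with the largest number of edges of $F$, say $m$. Call a path in $G$ *short* if it starts at $v$ and has between $1$ and $t$ edges. Let $p(x)$ be the number of short paths ending at $x$. By (4),
$$\sum_xp(x)\le\Delta\sum_{j=0}^{t-1}(\Delta-1)^j\le\Delta^t .$$

Let each vertex $x$ *mark* $p(x)$ of the edges of $F$ incident with it, or all of them if there are fewer. We require $x$ to mark every edge of $F$ that is the last edge of a short path ending at $x$. This is possible because there are at most $p(x)$ such edges.

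At most $\Delta^t$ edges are marked in total. It remains to show that the set $F'$ of unmarked edges of $F$ has size at most $\Delta^t/2$.

Let $xy\in F'$. Both $x$ and $y$ are at distance at least $t$ from $v$. Otherwise a shortest path from $v$ to the nearer of them, followed by the edge $xy$, would be a short path, and $xy$ would be marked.

Since $F$ is a clique, it follows that for each of the $m$ edges $vu\in F$, the vertex $u$ is within distance $t-1$ of $x$ or $y$. Thus $vu$ begins a walk of length at most $t$ from $v$ to $x$ or $y$. This is a shortest walk between its ends, so it is a short path. Therefore
$$p(x)+p(y)\ge m. \tag{5}$$

Let $d(z)$ denote the number of edges of $F'$ at a vertex $z$. Since $xy$ is unmarked, $x$ marked exactly $p(x)$ edges. So (5) gives
$$1\le d(x)\le m-p(x)\le p(y),$$
and likewise $1\le d(y)\le p(x)$. Consequently
$$\Delta^t\ \ge\sum_{z:\,d(z)>0}p(z)\ =\sum_{xy\in F'}\left(\frac{p(x)}{d(x)}+\frac{p(y)}{d(y)}\right)\ \ge\sum_{xy\in F'}\left(\frac{p(x)}{p(y)}+\frac{p(y)}{p(x)}\right)\ \ge\ 2|F'| .\qquad∎$$

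## 4. Proof of Theorem 1

In $L(G)$, at most $2(\Delta-1)^j$ vertices lie at distance exactly $j\ge1$ from a given vertex. By (4), the maximum degree of $L(G)^t$ is therefore at most $2(\Delta-1)\Delta^{t-1}$.

Apply Theorem 2 to $L(G)^t$ with $D=2\Delta^t$, and use Lemma 3. This gives the first inequality:
$$\chi'_t(G)\le\tfrac34\cdot2\Delta^t+\tfrac14\cdot\tfrac32\Delta^t+3\sqrt{2\Delta^t}\le\tfrac{15}8\Delta^t+5\Delta^{t/2}.$$

If $\Delta\ge48$, then $\Delta^{t/2}\le\Delta^{t-1}\le\Delta^t/48$, and so
$$\chi'_t(G)\le\left(\tfrac{15}8+\tfrac5{48}\right)\Delta^t=\left(2-\tfrac1{48}\right)\Delta^t .$$
If $\Delta<48$, greedy colouring gives
$$\chi'_t(G)\le2(\Delta-1)\Delta^{t-1}+1\le\left(2-\tfrac1\Delta\right)\Delta^t\le\left(2-\tfrac1{48}\right)\Delta^t .\qquad∎$$
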